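# A short proof of the similarity theorem in harmonious Banach spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baskakov, Krishtal and Uskova proved that if $A$ generates a Banach $L_1(\mathbb R)$-module and $B$ is an admissible perturbation of any size, then $A-B$ is similar to $A-C$, where $C$ has compact Beurling spectrum. We prove this from the definitions, without the spectral theory of Banach modules. The key commutator identity reduces to a partial fraction identity. One Neumann series then gives both the invertibility of the intertwining operator and the equality of domains. This also shows that the resolvent axiom of the method of similar operators can be dropped.

## 1. Statements

The main result of [1] is Theorem 5.4 together with Corollary 5.6; it is Theorem B below. It rests on the abstract similarity theorem [1, Theorem 4.4], which we prove in a stronger form as Theorem A.

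Throughout, $\mathcal X$ is a complex Banach space, $L_1=L_1(\mathbb R)$, and $\widehat f(\lambda)=\int f(t)e^{-i\lambda t}\,dt$.

### The abstract theorem

Let $A$ be a closed operator in $\mathcal X$. Let $\mathcal M$ be a Banach space of linear operators whose common domain is $D(A)$ or $\mathcal X$. Assume that $X\mapsto Xx$ is continuous on $\mathcal M$ for each $x\in D(A)$. For bounded linear maps $J:\mathcal M\to\mathcal M$ and $\Gamma:\mathcal M\to\operatorname{End}\mathcal X$, consider two conditions, required for all $X,X'\in\mathcal M$.

**(C)** The operator $\Gamma X$ maps $D(A)$ into itself, and $A(\Gamma X)-(\Gamma X)A=X-JX$ on $D(A)$.

**(G)** $\|\Gamma X\|\le\gamma\|X\|_{\mathcal M}$, and the products $X(\Gamma X')$ and $(\Gamma X)X'$ lie in $\mathcal M$, with $\mathcal M$-norm at most $\gamma\|X\|_{\mathcal M}\|X'\|_{\mathcal M}$.

**Theorem A.** *Assume (C) and (G), put $j=\max\{1,\|J\|\}$, and let $B\in\mathcal M$ satisfy*

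$$(3+2\sqrt2)\,j\gamma\|B\|_{\mathcal M}<1. \tag{1}$$

1. *The map $\Phi(X)=B+B(\Gamma X)-(\Gamma X)(JX)$ is a contraction of the ball*
$$\mathcal B=\{X\in\mathcal M:\|X-B\|_{\mathcal M}\le\sqrt2\,\|B\|_{\mathcal M}\}.$$
*Thus it has a unique fixed point $X_*$ in $\mathcal B$, and $\Phi^n(B)\to X_*$.*
2. *The operator $U=I+\Gamma X_*$ is invertible, $UD(A)=D(A)$, and*
$$(A-B)U=U(A-JX_*).$$

An admissible triple in the sense of [1, Definition 4.2] satisfies our assumptions on $(\mathcal M,J,\Gamma)$. It is also required to satisfy a *resolvent axiom*: $\inf_{\lambda\in\rho(A)}\|X(A-\lambda)^{-1}\|=0$ for every $X\in\mathcal M$. We do not need this axiom.

### The main theorem

The setting is that of [1]. Let $(T(t))_{t\in\mathbb R}$ be a group of isometries of $\mathcal X$, **not necessarily strongly continuous**. Let $\mathcal X$ be a non-degenerate Banach $L_1$-module associated with $T$. This means that there is a contractive algebra homomorphism $f\mapsto T(f)$ from $(L_1,*)$ to $\operatorname{End}\mathcal X$ with

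$$T(t)T(f)=T(f)T(t)=T(f(\cdot+t)),\qquad \bigcap_{f\in L_1}\ker T(f)=\{0\}.$$

The *generator* $A$ is the closed operator determined by

$$R:=(A+i)^{-1}=T(h),\qquad\text{where } h\in L_1,\quad \widehat h(\lambda)=(\lambda+i)^{-1}.$$

Put $T_0(t)X=T(t)XT(-t)$. The class $\mathcal M_0$ consists of the bounded operators $X$ such that $t\mapsto T_0(t)X$ is strongly continuous and, for some bounded approximate identity $(e_\alpha)$ of $L_1$,

$$T(f)\bigl(XT(e_\alpha)-T(e_\alpha)X\bigr)\to0\quad\text{strongly, for every }f\in L_1. \tag{2}$$

If $T$ is strongly continuous, then $\mathcal M_0=\operatorname{End}\mathcal X$. For $X\in\mathcal M_0$ and $f\in L_1$, define the strong integral

$$T_0(f)X=\int f(u)\,T(-u)XT(u)\,du .$$

A real number $\lambda$ lies outside the *Beurling spectrum* $\Lambda(X)$ if and only if $T_0(f)X=0$ for some $f$ with $\widehat f(\lambda)\neq0$.

Perturbations are taken from a Banach module $\mathcal M$ continuously embedded in $\mathcal M_0$. Thus $\mathcal M$ is invariant under each $T_0(f)$, and

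$$\|T_0(f)X\|_{\mathcal M}\le\|f\|_1\|X\|_{\mathcal M}.$$

For $a>0$ put $J_a=T_0(\varphi_a)$ and $\Gamma_a=T_0(\psi_a)$, where

$$\varphi_a(t)=\frac{\cos at-\cos 2at}{\pi a t^2},\qquad \lambda\widehat\psi_a(\lambda)=1-\widehat\varphi_a(\lambda).$$

Here $\varphi_a$ is the de la Vallée Poussin kernel. Its Fourier transform is the trapezoid equal to $1$ on $[-a,a]$ and to $0$ outside $[-2a,2a]$. We check in Section 5 that $\psi_a\in L_1$.

Call $\mathcal M$ *admissible* if the maps $\Gamma_a$ satisfy (G) with constants $\gamma_a\to0$ as $a\to\infty$. These are Definition 5.1 and condition (5.2) of [1], from which the theorem is deduced there. Both hold automatically if $\mathcal M$ is a Banach algebra (Section 5). In general, the condition $\gamma_a\to0$ cannot be omitted (Section 6).

**Theorem B.** *Let $\mathcal M$ be admissible and let $B\in\mathcal M$ be arbitrary. Take $J=J_a$, $\Gamma=\Gamma_a$ and $\gamma=\gamma_a$. Then (1) holds for all large $a$, and whenever it holds, both conclusions of Theorem A are valid.*

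*In particular, $A-B$ is similar to $A-C$, where $C=J_aX_*\in\mathcal M$. Moreover, $\Lambda(C)\subseteq[-2a,2a]$, and $t\mapsto T_0(t)C$ extends to an entire $\mathcal M$-valued function of exponential type at most $2a$.*

## 2. Previous proofs and what is new

The method goes back to Friedrichs and was developed by Baskakov. As reported in [1, Remarks 4.5 and 5.5], the book [4] treats the equation $X=\Phi(X)$ by majorants, with $6$ in place of $3+2\sqrt2$. The similarity in Theorem B can also be deduced from its Theorem 23.1.

The simplest proof known to me is that of [1]. We keep its equation and its use of the contraction principle, since convergence of this iteration is part of the statement. We replace the other steps.

| Step | In [1] and its sources | Here |
|---|---|---|
| Identity (C) | Lemma 2.29, taken from [2]. It uses the closed-operator functional calculus of [3] and the identification of the generator of $T_0$ with the commutator. For general $T$, that identification is Theorem 2.28, which uses Lemma 2.24 and Theorem 2.16 (Cohen–Hewitt). | A partial fraction identity |
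| $UD(A)=D(A)$ | The resolvent axiom, Lemma 2.23, and a second inversion | The series that already inverts $U$ |
| $\psi_a\in L_1$, with norm $O(1/a)$ | A Carlson–Beurling inequality (Lemma 2.30) and computations of $L_2$ norms | A formula for $\psi_1$, and scaling |
| Entire extension | The spectral mapping theorem (Theorem 2.25) | Translation of $\varphi_a$ |

Beyond elementary integration theory, we use only the contraction principle and the fact that a finite measure is determined by its Fourier transform. No lemma from [1]–[4] is used in the proofs.

The argument also removes two hypotheses. One is the resolvent axiom, which is still assumed in recent work such as [6]. The other is the requirement in [1, Lemma 2.29] that $\widehat\varphi=1$ near $0$. Removing it gives a smaller bound on the spectrum of $C$ (Section 6).

The ingredients have classical precedents.

- For operators with discrete spectrum, (C) is commonly verified by comparing matrix entries [5, 6], and [6] does so in the resolvent form (4) below. We carry out this verification without matrices or any assumption on the spectrum.
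- Computing with scalar symbols through Fourier integrals of groups is familiar from double operator integrals and from the treatment of the Sylvester equation in [7].
- Summing a Neumann series in the graph norm is standard for bounded commutators [8, §3.2]. We observe that (G) makes it work for unbounded ones too.

## 3. The commutator identity

Work in the setting of Theorem B. Let $\mathcal X_c$ be the space of vectors $x$ for which $t\mapsto T(t)x$ is continuous.

Every $T(f)$ maps $\mathcal X$ into $\mathcal X_c$, because translation is continuous in $L_1$. Every $W\in\mathcal M_0$ preserves $\mathcal X_c$, because $T(t)Wx=(T_0(t)W)T(t)x$. Finally,

$$T(f)x=\int f(t)T(-t)x\,dt\qquad(x\in\mathcal X_c), \tag{3}$$

because each $T(g)$ sends both sides to $T(f*g)x$, and the module is non-degenerate.

**Lemma.** *If $\varphi,\psi\in L_1$ and $\lambda\widehat\psi(\lambda)=1-\widehat\varphi(\lambda)$ on $\mathbb R$, then $J=T_0(\varphi)$ and $\Gamma=T_0(\psi)$ satisfy (C).*

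**Proof.** Let $X\in\mathcal M$, $Y=\Gamma X$ and $Z=X-JX$. It suffices to prove the following identity between bounded operators:

$$YR=RY+RZR. \tag{4}$$

Indeed, (4) shows that $Y$ preserves $R\mathcal X=D(A)$. Applying $A+i$ then gives $(A+i)Yv=Y(A+i)v+Zv$ for $v=Rx$, which is (C).

First let $x\in\mathcal X_c$. The function

$$F(s,t)=T(-s)XT(-t)x=(T_0(-s)X)\,T(-s-t)x$$

is bounded and continuous. Let $\nu$ be the measure $\delta_0-\varphi(u)\,du$, so that $\widehat\nu(\xi)=\xi\widehat\psi(\xi)$. By (3) and Fubini's theorem,

$$\begin{aligned}
YRx&=\iint F(u,t-u)\,\psi(u)h(t)\,du\,dt,\\
RYx&=\iint F(s+u,-u)\,h(s)\psi(u)\,ds\,du,\\
RZRx&=\iiint F(s+u,t-u)\,h(s)h(t)\,ds\,dt\,d\nu(u).
\end{aligned}$$

Each line integrates $F$ against a finite measure on $\mathbb R^2$. Hence $(YR-RY-RZR)x=\int F\,dm$, where $m$ is the first measure minus the other two. Replacing $F(s,t)$ by $e^{-i(\lambda s+\mu t)}$ in the three integrals gives

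$$\widehat m(\lambda,\mu)=\widehat\psi(\lambda-\mu)\left[\frac1{\mu+i}-\frac1{\lambda+i}-\frac{\lambda-\mu}{(\lambda+i)(\mu+i)}\right]=0 .$$

So $m=0$, and (4) holds on $\mathcal X_c$.

For arbitrary $x\in\mathcal X$, take $(e_\alpha)$ as in (2) for the operator $Y$, and apply (4) to $T(e_\alpha)x\in\mathcal X_c$. We have $RT(e_\alpha)=T(h*e_\alpha)\to R$ in norm. By (2),

$$RYT(e_\alpha)x=RT(e_\alpha)Yx+o(1)\to RYx .$$

Passing to the limit proves (4). ∎

## 4. Proof of Theorem A

**The fixed point.** Put $b=\|B\|_{\mathcal M}$ and $r=1+\sqrt2$. Since $r^2=1+2r=3+2\sqrt2$, condition (1) says that $q:=r^2j\gamma b<1$. From

$$\Phi(X)-\Phi(X')=B\,\Gamma(X-X')-\bigl(\Gamma(X-X')\bigr)JX-(\Gamma X')\,J(X-X')$$

and (G) we get

$$\|\Phi(X)-\Phi(X')\|_{\mathcal M}\le j\gamma\bigl(b+\|X\|_{\mathcal M}+\|X'\|_{\mathcal M}\bigr)\|X-X'\|_{\mathcal M}.$$

Elements of $\mathcal B$ have norm at most $rb$, so $\Phi$ is $q$-Lipschitz on $\mathcal B$. The same inequality with $X'=0$ gives, for $X\in\mathcal B$,

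$$\|\Phi(X)-B\|_{\mathcal M}\le j\gamma(1+r)r\,b^2=\sqrt2\,qb .$$

Hence $\Phi(\mathcal B)\subseteq\mathcal B$, and the contraction principle proves part 1.

**The intertwining relation.** Put $Y=\Gamma X_*$, $U=I+Y$, $C=JX_*$ and $Z=X_*-C$. By (C) and the fixed point equation, on $D(A)$ we have

$$AU-UA=Z=B+BY-YC-C=BU-UC .$$

Thus $UD(A)\subseteq D(A)$, and $(A-B)U=U(A-C)$ on $D(A)$.

**The inverse.** Put $\theta=\gamma\|X_*\|_{\mathcal M}\le\gamma rb<1$. Condition (G) gives $\|Y\|\le\theta$ and, by induction, $\|ZY^n\|_{\mathcal M}\le\theta^n\|Z\|_{\mathcal M}$. In particular,

$$U^{-1}=\sum_{n\ge0}(-Y)^n .$$

Let $x\in D(A)$, and let $c_x$ be the norm of the map $X\mapsto Xx$ on $\mathcal M$. Iterating $AY=YA+Z$ gives, for $n\ge1$,

$$AY^nx=Y^nAx+\sum_{k=0}^{n-1}Y^k\,(ZY^{n-1-k})\,x .$$

Therefore

$$\|AY^nx\|\le\theta^n\|Ax\|+c_x\,n\theta^{n-1}\|Z\|_{\mathcal M},$$

which is summable. Since $A$ is closed, $U^{-1}x\in D(A)$. Hence $UD(A)=D(A)$. ∎

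## 5. Proof of Theorem B

The function $\varphi=\varphi_1$ is even and has integral $1$. Define

$$\psi(t)=i\,\operatorname{sgn}(t)\int_{|t|}^\infty\varphi(s)\,ds. \tag{5}$$

This function is bounded. One integration by parts gives $\int_t^\infty s^{-2}\cos ks\,ds=O(t^{-2})$ as $t\to\infty$ for $k=1,2$, so $\psi\in L_1$. Its distributional derivative is $i(\delta_0-\varphi)$, whence $\lambda\widehat\psi(\lambda)=1-\widehat\varphi(\lambda)$.

By scaling, $\varphi_a(t)=a\varphi(at)$ and $\psi_a(t)=\psi(at)$. Thus, as operators on $\mathcal M$,

$$\|J_a\|\le\|\varphi\|_1,\qquad \|\Gamma_a\|\le\|\psi\|_1/a .$$

The second bound shows that if $\mathcal M$ is a Banach algebra, then it is admissible, with $\gamma_a=O(1/a)$. For any admissible $\mathcal M$, the first bound and $\gamma_a\to0$ give (1) for all large $a$. The Lemma gives (C), so Theorem A applies whenever (1) holds.

It remains to examine $C=T_0(\varphi_a)X_*$. If $|\lambda|>2a$, choose $f\in L_1$ with $\widehat f(\lambda)\ne0$ and $\widehat f=0$ on $[-2a,2a]$. Then $T_0(f)C=T_0(f*\varphi_a)X_*=0$, so $\lambda\notin\Lambda(C)$.

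Finally, $T_0(t)C=T_0(\varphi_a(\cdot+t))X_*$. The formula for $\varphi$ shows that it is entire and that, for some constant $c$,

$$|\varphi(z)|\le \frac{c\,e^{2|\operatorname{Im}z|}}{1+|z|^2}. \tag{6}$$

So $z\mapsto\varphi_a(\cdot+z)$ is an entire $L_1$-valued function of norm at most $\pi c\,e^{2a|\operatorname{Im}z|}$. Composing it with the bounded linear map $f\mapsto T_0(f)X_*$ gives the required extension. ∎

## 6. Two remarks

Neither remark is needed for the proofs above.

### A better constant

Suppose that $\mathcal M$ is a Banach algebra whose norm is submultiplicative and dominates the operator norm. With the numerical estimates of [1], condition (1) holds for $a>13.64\,\|B\|_{\mathcal M}$; see [1, Remark 6.4].

Our Lemma also allows non-negative kernels. Replace $\varphi$ by the Jackson kernel

$$\varphi(t)=\frac{12}{\pi}\,\frac{\sin^4(t/2)}{t^4}.$$

It has integral $1$, satisfies (6), and has Fourier transform supported in $[-2,2]$. Now $j=1$, and (5) gives

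$$\|\psi\|_1=\int|t|\varphi(t)\,dt=\frac6\pi\int_0^\infty\frac{\sin^4u}{u^3}\,du=\frac{6\ln2}{\pi}.$$

Since $(3+2\sqrt2)\,6\ln2/\pi<7.72$, the same proof makes $A-B$ similar to $A-C$, with $C\in\mathcal M$ and $\Lambda(C)\subseteq[-2a,2a]$, as soon as $a>7.72\,\|B\|_{\mathcal M}$.

### The condition $\gamma_a\to0$ cannot be omitted

In [1, (5.2)] this condition is justified by the bound $\gamma_a\le\|\psi_a\|_1$, which is valid for the algebras just considered. For general $\mathcal M$ it must be read as a hypothesis, as the following example shows.

Let $(v_m)$ be the standard basis of $\ell_2(\mathbb Z)$. Put $Av_m=\min(m,0)v_m$ and $T(t)=e^{itA}$. Let $Nv_m=v_{m+1}$ for $m\ge0$, and $Nv_m=0$ for $m<0$. For $n\ge1$ and $k\ge0$, let $E_{n,k}$ be the matrix unit sending $v_{-n}$ to $v_k$. Let $\mathcal M$ consist of the operators

$$X=cN+\sum x_{n,k}E_{n,k}\qquad\text{with}\qquad \|X\|_{\mathcal M}=|c|+\sum n^k|x_{n,k}|<\infty .$$

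Then $T_0(f)N=\widehat f(0)N$ and $T_0(f)E_{n,k}=\widehat f(n)E_{n,k}$. Also $NE_{n,k}=E_{n,k+1}$, and $E_{n,k}X=0$ for all $X\in\mathcal M$. Since $\widehat\psi_a(0)=0$ and $|\widehat\psi_a(n)|\le1/n$, condition (G) holds for every $a$ with $\gamma_a=1$.

Take $B=N+\sum_n2^{-n}E_{n,0}$. The equation $X=\Phi(X)$ becomes $X=B+N\,\Gamma_aX$. For $n\ge2a$ it forces $x_{n,k}=2^{-n}n^{-k}$, so $\sum_kn^k|x_{n,k}|=\infty$. Thus the equation has no solution in $\mathcal M$ for any $a$.
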